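\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\pp}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{The exact constant in adaptive estimation\\ of the tail coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent{\it Abstract:}
The tail index $\alpha$ of a second-order Pareto distribution with unknown second-order coefficient $\beta$ can be estimated at the rate $(\log\log n/n)^{\beta/(2\beta+1)}$, and this rate is optimal. We determine the constant in front of it. We give an explicit sequence $\psi_n$ and an estimator, using no information about the parameters of the model, whose error is at most $(1+\epsilon)\psi_n$ with probability tending uniformly to one. Conversely, for every estimator, the error exceeds $(1-\epsilon)\psi_n$ with worst-case probability tending to one, and this happens for all $\beta$ in a given interval outside a set of vanishing measure. The same estimator also attains the exact constant, which is different, over von Mises classes.
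\end{quotation}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations from a distribution $F$ whose tail satisfies
\begin{equation}\label{model}
\big|1-F(x)-Cx^{-\alpha}\big|\le C'x^{-\alpha(1+\beta)},
\end{equation}
where $\theta=(\alpha,\beta,C,C')$ is a vector of unknown positive numbers. We write $\cS(\theta)$ for this class (see Definition~\ref{def:S}). Our aim is to find how accurately the tail index $\alpha$ can be estimated, including the leading constant.

The case of known $\beta$ is classical. The estimator of Hill (1975), computed from a suitable number of order statistics, converges at the rate $n^{-\beta/(2\beta+1)}$ (Hall, 1982), and Hall and Welsh (1984) showed that no estimator is faster. Drees (2001) bounded the asymptotic minimax risk at the level of constants by means of a white noise approximation. Further lower bounds are in Novak (2014). If \eqref{model} is strengthened to an exact second-order expansion, then $\beta$ can be learned from the data and the same rate is reached pointwise (Hall and Welsh, 1985; Drees and Kaufmann, 1998).

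Under \eqref{model} alone, not knowing $\beta$ has a cost. Grama and Spokoiny (2008) gave an adaptive procedure that loses a power of $\log n$. Carpentier and Kim (2015) proved that the adaptive rate is $(\log\log n/n)^{\beta/(2\beta+1)}$. Their estimator needs prior bounds on $\alpha$, $C$ and $C'$. Their lower bound holds with probability $1/4$, and with a much smaller constant than their upper bound. Boucheron and Thomas (2015) obtained the same rate with an adaptive Hill estimator under a von Mises condition. They also proved a lower bound under that condition, again with a constant that does not match. Lederer, Sabourin and Taheri (2025) gave a rule that needs no calibration, with the slightly slower rate $\sqrt{\log\log n}\,n^{-\beta/(2\beta+1)}$. Related work treats confidence intervals (Carpentier and Kim, 2014; Zhou, 2026) and deviations of Hill's estimator for a given number of order statistics (G\"osgens, van Parys and Zwart, 2026). To our knowledge, the optimal adaptive constant has not been identified in any of these models.

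This paper identifies it. Put
\begin{equation}\label{psiintro}
\psi_n(\theta)=\alpha\Big(\frac{\beta C'}{C^{1+\beta}}\Big)^{\frac1{2\beta+1}}\Big(\frac{2\log\log n}{J_\beta\,n}\Big)^{\frac{\beta}{2\beta+1}},
\end{equation}
where $J_\beta$ is the squared $L^2$ norm of the explicit kernel \eqref{KS}. Let $\Theta$ be a parameter set in which $\alpha>0$ is arbitrary, $\beta$ is bounded away from zero, and $C,C'$ range over a compact interval. We construct one estimator $\hat\alpha$, which does not depend on $\Theta$, such that for every $\epsilon\in(0,1)$
\[
\sup_{\theta\in\Theta}\ \sup_{F\in\cS(\theta)}\pp_F\big(|\hat\alpha-\alpha|>(1+\epsilon)\psi_n(\theta)\big)\longrightarrow0 .
\]
In the other direction, with the infimum taken over all estimators,
\[
\inf_{\tilde\alpha}\ \sup_{\theta\in\Theta}\ \sup_{F\in\cS(\theta)}\pp_F\big(|\tilde\alpha-\alpha|>(1-\epsilon)\psi_n(\theta)\big)\longrightarrow1 .
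\]
The lower bound is in fact proved on average over $\beta$, so the constant can be improved only on a vanishing fraction of its values. Both statements also hold over von Mises classes, for the same $\hat\alpha$, with $J_\beta$ replaced by $2\beta^2/((\beta+1)(2\beta+1))$. Thus we close the gap between the bounds of Carpentier and Kim, and also the gap between those of Boucheron and Thomas.

The estimator is built from log-ratios of order statistics along a fine geometric grid. Chi-square statistics locate the last grid point at which the data are compatible with an exact Pareto tail. We then take the median of three simple estimates, computed at this point and at two earlier ones.

Several ingredients are borrowed. The stopping rule is a version of the method of Lepski (1990), in the form of intersecting confidence intervals due to Goldenshluger and Nemirovski (1997). Scanning chi-square statistics over scales at a $\log\log n$ price comes from adaptive testing (Spokoiny, 1996). Boucheron and Thomas (2015) already noted that $\sqrt{2\log\log n}$ is the critical size of the threshold in the preliminary rule of Drees and Kaufmann. Using one extremal function both as a kernel and as a least favourable perturbation is the principle of optimal recovery (Donoho, 1994). It underlies the exact adaptive constants of Lepski and Spokoiny (1997) and Tsybakov (1998) in Gaussian white noise, which concern moment losses and a $\log n$ price. Kernel estimates of the tail index, including the kernel $(1-t^\beta)_+$, go back to Cs\"org\H{o}, Deheuvels and Mason (1985). We have not seen elsewhere the kernel \eqref{KS} or the use of the median made here.

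\section{Definitions of distribution classes}

We work with two classes. The first constrains the distribution function, and the second constrains the derivative of the quantile function. Let $\mathcal D$ be the set of distribution functions on $[0,\infty)$ with no atom at their left endpoint $x_F=\inf\{x:F(x)>0\}$.

\begin{defn}\label{def:S}
The second-order Pareto class $\cS(\theta)$ consists of the $F\in\mathcal D$ that satisfy \eqref{model} for all $x>x_F$.
\end{defn}

\begin{remark}
This is the class of Carpentier and Kim (2015), except that they do not explicitly exclude an atom at $x_F$. Some such convention is necessary. Otherwise the law of $\max(X,x_0)$, with $X$ Pareto, belongs to the class for every $x_0$, and for large $x_0$ the sample is constant with probability close to one. Our upper bound uses the convention only to ensure that \eqref{model} holds whenever $Cx^{-\alpha}$ is below a fixed constant. Our lower bound uses continuous distributions only. Atoms elsewhere are allowed.
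\end{remark}

For $F\in\mathcal D$ and $s\in(0,1)$, let $Q_F(s)=\inf\{x:1-F(x)\le s\}$. Given $\theta$, define the function $\rho=\rho_F$ and the number $M=M(\theta)$ by
\begin{equation}\label{rho}
\alpha\log Q_F(s)=\log C-\log s+\rho(s),\qquad M=\frac{\beta C'}{C^{1+\beta}} .
\end{equation}
The function $\rho$ vanishes for the Pareto distribution with tail $Cx^{-\alpha}$.

\begin{defn}\label{def:V}
The von Mises class $\cV(\theta)$ consists of the $F\in\mathcal D$ for which $\rho$ is locally absolutely continuous, $\rho(0+)=0$, and $|s\rho'(s)|\le Ms^\beta$ for almost every $s\in(0,1)$.
\end{defn}

In the notation of Boucheron and Thomas (2015), this says that the von Mises function satisfies $|\eta(t)|\le(M/\alpha)t^{-\beta}$. From now on $\cF$ stands for either $\cS$ or $\cV$. For arbitrary $\beta_1>0$ and $0<C_1<C_2$ we set
\begin{equation}\label{Theta}
\Theta=\big\{\theta:\ \alpha>0,\ \beta\ge\beta_1,\ C\in[C_1,C_2],\ C'\in[C_1,C_2]\big\}.
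\end{equation}

\section{Main results}

Throughout, $\ell_n=\log\log n$ and $n$ is large.

\subsection{A new estimate}

Fix a sequence of integers $m=m_n$ with
\begin{equation}\label{m}
m\to\infty,\qquad m=o(\log\ell_n),
\end{equation}
for instance $m=\lceil\sqrt{\log\ell_n}\,\rceil$. Let $k_j=\lceil e^{j/m}\rceil$ and
\[
\cG=\{j_{\min},\dots,j_{\max}\},\qquad j_{\min}=\lceil m\ell_n\rceil,\qquad j_{\max}=\lfloor m(\log n-m)\rfloor .
\]
Write $X_{(1)}\le\dots\le X_{(n)}$ for the order statistics. For $j\in\cG$ define
\[
D_j=\log\frac{X_{(n-k_j+1)}}{X_{(n-k_{j+1}+1)}},\qquad
\mu_j=\sum_{i=k_j}^{k_{j+1}-1}\frac1i,\qquad
\sigma_j^2=\sum_{i=k_j}^{k_{j+1}-1}\frac1{i^2},\qquad
\hat\alpha(j)=\frac{\mu_j}{D_j}\in(0,\infty].
\]
Since $k_j\ge\log n$, we have uniformly in $j\in\cG$
\begin{equation}\label{musigma}
\mu_j=\frac{1+o(1)}m,\qquad \sigma_j^2=\frac{1+o(1)}{mk_j}.
\end{equation}
We group the indices in windows $W_j=\{r\in\cG:\ j-m^2<r\le j\}$.

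The sample can be realised as $X_i=Q_F(U_i)$, where $U_1,\dots,U_n$ are independent and uniform on $(0,1)$. The next lemma separates a noise term, which does not involve $F$, from a bias term.

\begin{lem}[Decomposition and deviation inequality]\label{lem:dev}
Let $F\in\mathcal D$, let $\rho$ be as in \eqref{rho}, and put $\rho_j=\rho(U_{(k_j)})$.

\noindent{\bf A.} For $j\in\cG$,
\begin{equation}\label{decomp}
\alpha D_j=\mu_j+\sigma_j\xi_j+\Delta_j,\qquad \Delta_j=\rho_j-\rho_{j+1},
\end{equation}
where the variables $\xi_j=\sigma_j^{-1}\{\log(U_{(k_{j+1})}/U_{(k_j)})-\mu_j\}$ are independent, with mean zero and variance one.

\noindent{\bf B.} With probability tending to one, both of the following hold:
\begin{align}
&U_{(k_j)}\le e^{(j+1)/m}/n\quad\text{for all } j_{\min}\le j\le j_{\max}+1,\label{ev1}\\
&\Big(\sum_{r\in W_j}\xi_r^2\Big)^{1/2}\le\Big(1+\frac1{2m}\Big)\sqrt{2\ell_n}\quad\text{for all } j\in\cG.\label{ev2}
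\end{align}
\end{lem}

Let $\lambda=(1+1/m)\sqrt{2\ell_n}$. The values of the tail index that are compatible with an exact Pareto tail on the window $W_j$ form the (possibly empty) interval
\[
I_j=\Big\{a>0:\ \sum_{r\in W_j}\frac{(aD_r-\mu_r)^2}{\sigma_r^2}\le\lambda^2\Big\}.
\]
We define
\begin{equation}\label{est}
\hat\jmath=\max\Big\{j\in\cG:\ \bigcap_{r\in\cG,\ r\le j}I_r\neq\emptyset\Big\},\qquad
\hat\alpha=\operatorname{median}\big\{\hat\alpha(\hat\jmath),\ \hat\alpha(\hat\jmath-2m^2),\ \hat\alpha(\hat\jmath-4m^2)\big\}.
\end{equation}
If this is undefined or infinite, we set $\hat\alpha=1$. The definition involves neither $\Theta$ nor the choice between $\cS$ and $\cV$.

\subsection{Exact rates of convergence}

The constants are expressed through two kernels. The first is specified by three numbers.

\begin{lem}\label{lem:exist}
For each $\beta>0$ there is a unique triple $(u,v,h)$ with $u>0$ and $(1+\beta)^{-1/\beta}\le v<1$ such that
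\begin{equation}\label{uvh}
u+u^{1+\beta}=h=v-v^{1+\beta},\qquad \log\frac vu=\Big(1+\frac1\beta\Big)(u^\beta+v^\beta).
\end{equation}
It depends continuously on $\beta$.
\end{lem}

Note that $u<h<v$. For $t\ge0$ let
\begin{equation}\label{KS}
K^{\cS}_\beta(t)=\begin{cases}1+t^\beta,&0\le t\le u,\\ h/t,&u\le t\le v,\\ (1-t^\beta)_+,&t\ge v,\end{cases}
\qquad\qquad K^{\cV}_\beta(t)=(1-t^\beta)_+ .
\end{equation}
Put $J^{\cF}_\beta=\int_0^1(K_\beta^{\cF})^2$, that is,
\[
J^{\cS}_\beta=\int_0^u(1+t^\beta)^2dt+h^2\Big(\frac1u-\frac1v\Big)+\int_v^1(1-t^\beta)^2dt,\qquad
J^{\cV}_\beta=\frac{2\beta^2}{(\beta+1)(2\beta+1)},
\]
and define
\begin{equation}\label{psi}
\psi^{\cF}_n(\theta)=\alpha M^{\frac1{2\beta+1}}\Big(\frac{2\ell_n}{J^{\cF}_\beta\,n}\Big)^{\frac\beta{2\beta+1}} .
\end{equation}
For $\cF=\cS$ this is \eqref{psiintro}.

\begin{thm}[Upper bound]\label{thm:up}
Let $\cF\in\{\cS,\cV\}$, let $\Theta$ be any set of the form \eqref{Theta}, and let $\epsilon>0$. The estimator \eqref{est} satisfies
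\[
\lim_{n\to\infty}\ \sup_{\theta\in\Theta}\ \sup_{F\in\cF(\theta)}\pp_F\Big(|\hat\alpha-\alpha|>(1+\epsilon)\psi^{\cF}_n(\theta)\Big)=0 .
\]
\end{thm}

The convergence is uniform over unbounded ranges of $\alpha$ and $\beta$. The next theorem shows that the constant cannot be lowered, even if $C'$ is known and $\alpha,\beta,C$ are known to lie in arbitrarily short fixed intervals.

\begin{thm}[Lower bound]\label{thm:low}
Let $\cF\in\{\cS,\cV\}$. Fix $\alpha_0,C_0,C'>0$, $0<\beta_1<\beta_2$ and $\epsilon\in(0,1)$. For large $n$ and $\beta\in[\beta_1,\beta_2]$, there exist parameters $\theta_{n,\beta}=(\alpha_{n,\beta},\beta,C_{n,\beta},C')$ and continuous distributions $F_{n,\beta}\in\cF(\theta_{n,\beta})$ such that $(\alpha_{n,\beta},C_{n,\beta})\to(\alpha_0,C_0)$ uniformly in $\beta$, and
\[
\sup_{\tilde\alpha}\int_{\beta_1}^{\beta_2}\pp_{F_{n,\beta}}\Big(|\tilde\alpha-\alpha_{n,\beta}|\le(1-\epsilon)\psi_n^{\cF}(\theta_{n,\beta})\Big)\,d\beta=O\Big(\frac1{\log\log n}\Big),
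\]
where the supremum is over all estimators.
\end{thm}

By Markov's inequality, for any estimator the probability inside the integral is at most $\ell_n^{-1/2}$, except on a set of values of $\beta$ of measure $O(\ell_n^{-1/2})$. Some exceptional set must be allowed, since the $\log\log n$ factor can be removed at any single prescribed $\beta$. Taking $C_0,C'\in(C_1,C_2)$ and combining the two theorems gives the following zero--one law.

\begin{cor}\label{cor}
For $\cF\in\{\cS,\cV\}$ and $\Theta$ as in \eqref{Theta},
\[
\lim_{n\to\infty}\ \inf_{\tilde\alpha}\ \sup_{\theta\in\Theta}\ \sup_{F\in\cF(\theta)}\pp_F\Big(|\tilde\alpha-\alpha|>q\,\psi_n^{\cF}(\theta)\Big)=\begin{cases}1,&0<q<1,\\0,&q>1.\end{cases}
\]
\end{cor}

\subsection{Additional remarks on the estimate}

For $\beta=1$, the number $z=\log(v/u)$ is the positive solution of $z=2\tanh z$. This gives $u\approx0.123$, $v\approx0.835$ and $J_1^{\cS}\approx0.272$, while $J^{\cV}_1=1/3$. At $\theta=(1,1,1,1)$ the optimal coefficient of $(\ell_n/n)^{1/3}$ is therefore about $1.94$ over $\cS$ and $1.82$ over $\cV$. For comparison, the constant $B_3$ in the upper bound in the arXiv version of Carpentier and Kim (2015) is about $680$ at these values.

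The role of the median can be described informally as follows. Each $\theta$ has an oracle index. The rule does not stop much before it, and the estimates $\hat\alpha(j)$ computed somewhat before it have error $o(\psi_n)$. If the rule continues well beyond it, the data have passed the test on the oracle window. This forces the later estimates to lie within $(1+o(1))\psi_n$ of $\alpha$. We have no sharp control of the estimates close to the oracle index, but at most one of the three estimates in \eqref{est} is of that kind. The kernels appear only in the analysis: a chi-square statistic controls all linear contrasts on its window at once, which is why one procedure serves both classes.

Our results concern the error in probability, and make no claim about moments. They are also asymptotic, with very slow convergence because of \eqref{m}. They determine the limit of what is achievable, but do not replace the finite-sample inequalities of the papers cited above.

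\section{Technical proofs}

We first prove the lemmas of Section 3 and two auxiliary results, and then the two theorems.

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
{\bf A.} Since $X_{(n-i+1)}=Q_F(U_{(i)})$, the identity \eqref{decomp} follows from \eqref{rho}. By the representation of R\'enyi (1953), the variables $E_i=i\log(U_{(i+1)}/U_{(i)})$, $1\le i<n$, are independent standard exponentials. The claim on the $\xi_j$ follows from
\[
\sigma_j\xi_j=\sum_{i=k_j}^{k_{j+1}-1}\frac{E_i-1}{i}.
\]

{\bf B.} The variable $U_{(k)}$ has mean at most $k/n$ and variance at most $k/n^2$. For large $n$ we have $e^{(j+1)/m}-k_j\ge k_j/(2m)$ for all $j\ge j_{\min}$. By Chebyshev's inequality, \eqref{ev1} fails with probability at most
\[
\sum_{j\ge j_{\min}}\frac{4m^2}{k_j}\le\frac{4m^2(m+1)}{\log n}\to0 .
\]

For \eqref{ev2}, fix $j$ and a unit vector $y\in\mathbb R^{W_j}$. Then $\sum_r y_r\xi_r=\sum_ic_i(E_i-1)$, where $\sum_ic_i^2=1$ and, by \eqref{musigma},
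\[
\max_i|c_i|\le\kappa:=\max_{r\in\cG}\frac1{k_r\sigma_r}=O\Big(\sqrt{\frac m{\log n}}\Big).
\]
Let $x=\ell_n+\sqrt{\ell_n}$. By Lemma~\ref{lem:bern} in the Appendix, $\sum_ry_r\xi_r\le\sqrt{2x}+\kappa x$ with probability at least $1-e^{-x}$.

The unit sphere of $\mathbb R^{W_j}$ has an $m^{-2}$-net with at most $(3m^2)^{m^2}$ points. The norm of a vector is at most $(1-m^{-2})^{-1}$ times its largest inner product with a point of this net. Since $|\cG|\le m\log n$, outside an event of probability at most $m(3m^2)^{m^2}e^{-\sqrt{\ell_n}}=o(1)$ we have for all $j\in\cG$
\[
\Big(\sum_{r\in W_j}\xi_r^2\Big)^{1/2}\le\frac{\sqrt{2x}+\kappa x}{1-m^{-2}}=\big(1+O(m^{-2})\big)\sqrt{2\ell_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
The concave function $t-t^{1+\beta}$ attains its maximum $h^*$ at $t^*=(1+\beta)^{-1/\beta}$. For $h\in(0,h^*]$, the first two equations in \eqref{uvh} determine $u=u(h)>0$ and $v=v(h)\in[t^*,1)$. Using $h/u-h/v=u^\beta+v^\beta$, we find
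\begin{equation}\label{Phi}
\Phi(h):=\Big(1+\frac1\beta\Big)(u^\beta+v^\beta)-\log\frac vu=\frac{2u^\beta}\beta+\int_u^v\frac{h-t+t^{1+\beta}}{t^2}\,dt .
\end{equation}
The first expression shows that $\Phi(h)\to-\infty$ as $h\to0$, and the second that $\Phi(h^*)>0$.

We differentiate the second expression on $(0,h^*)$. The integrand vanishes at $v$ and equals $2u^{\beta-1}$ at $u$, so the terms containing $u'$ and $v'$ disappear and $\Phi'(h)=1/u-1/v>0$. Hence $\Phi$ has exactly one zero. This zero is continuous in $\beta$, because $\Phi$ is jointly continuous in $(\beta,h)$ and strictly increasing in $h$.
\end{proof}

From now on we drop the superscript $\cF$ and write $K=K_\beta$ and $J=J_\beta$. Both kernels are continuous and unimodal, take values in $[0,2]$, and vanish on $[1,\infty)$. Define
\[
\phi(t)=tK(t),\qquad R(t)=\int_0^t\frac{K(x)-1}{x}\,dx .
\]
Part (ii) of the next lemma is used for the lower bound, and part (iii) for the upper bound.

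\begin{lem}\label{lem:ker}
The following statements hold.
\begin{itemize}
\item[(i)] $J\le4$, and $J$ is bounded away from zero for $\beta\ge\beta_1$.
\item[(ii)] $|R(t)|\le t^\beta/\beta$ for all $t>0$, and $R(t)=-1/\beta-\log t$ for $t\ge1$. If $\cF=\cV$, then also $|tR'(t)|\le t^\beta$ for all $t>0$.
\item[(iii)] The difference $\int_0^1K-J$ equals $\beta^{-1}\int_0^1t^\beta|\phi'(t)|\,dt$ if $\cF=\cS$, and $\int_0^1t^\beta K(t)\,dt$ if $\cF=\cV$.
\end{itemize}
\end{lem}

\begin{proof}
For $\cF=\cV$, all claims follow from $1-K(t)=\min(t^\beta,1)$ and the formula for $J_\beta^{\cV}$. Let $\cF=\cS$.

(i) We have $v\ge t^*\ge1/e$ and $\log(v/u)\le2+2/\beta$. Therefore $J\ge u\ge e^{-3-2/\beta}$. The upper bound follows from $K\le2$.

(ii) On $[0,u]$ we have $R(t)=t^\beta/\beta$. On $[u,v]$,
\[
t^2\Big(R(t)-\frac{t^\beta}\beta\Big)'=h-t-t^{1+\beta}\le0,\qquad
t^2\Big(R(t)+\frac{t^\beta}\beta\Big)'=h-(t-t^{1+\beta}).
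\]
The first relation gives $R(t)\le t^\beta/\beta$ on $[u,v]$. The right side of the second is convex, positive at $u$ and zero at $v$, so $R(t)+t^\beta/\beta$ first increases and then decreases on $[u,v]$. This function is positive at $u$, and by \eqref{Phi} it equals $\Phi(h)=0$ at $v$. It is therefore nonnegative on $[u,v]$.

Since $R(v)=-v^\beta/\beta$, we get $R(t)=-t^\beta/\beta$ on $[v,1]$. For $t\ge1$ it follows that $R(t)=-(1+\beta\log t)/\beta$, whose absolute value is at most $t^\beta/\beta$.

(iii) Integration by parts gives $\int_0^1K(1-K)=-\int_0^1\phi R'=\int_0^1\phi'R$. On $(0,u)$ we have $\phi'>0$ and $R=t^\beta/\beta$. On $(u,v)$ we have $\phi'=0$. On $(v,1)$ we have $\phi'<0$, because $v\ge t^*$, and $R=-t^\beta/\beta$. So $\phi'R=t^\beta|\phi'|/\beta$ almost everywhere on $(0,1)$.
\end{proof}

\begin{lem}\label{lem:quant}
For every $\eta>0$ there is $s_0>0$, depending only on $\eta$ and $\Theta$, such that $|\rho_F(s)|\le(1+\eta)Ms^\beta/\beta$ for all $s\le s_0$, $\theta\in\Theta$ and $F\in\cF(\theta)$.
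\end{lem}

\begin{proof}
For $\cF=\cV$, integrate the bound on $\rho'$. For $\cF=\cS$, let $L=M/\beta$. In terms of $y=Cx^{-\alpha}$, the inequality \eqref{model} reads
\begin{equation}\label{modely}
|1-F(x)-y|\le Ly^{1+\beta}.
\end{equation}
If $x_F>0$, letting $x\downarrow x_F$ shows that $y_F=Cx_F^{-\alpha}$ satisfies $1\le y_F\{1+(C'/C)(y_F/C)^\beta\}$. Hence $y_F\ge y_0:=\min\{C_1,(1+C_2/C_1)^{-1}\}$. In all cases, \eqref{modely} holds whenever $y<y_0$.

Let $z=Ls^\beta=(C'/C)(s/C)^\beta$. As $s\to0$, both $z$ and $\beta z$ tend to zero uniformly on $\Theta$. Put $y_\pm=se^{\pm(1+\eta)z}$ and $x_\pm=(C/y_\pm)^{1/\alpha}$. For $s$ small enough, \eqref{modely} gives
\[
1-F(x_-)\le y_-(1+z)\le s,\qquad 1-F(x_+)\ge se^{(1+\eta)z}\big(1-ze^{(1+\eta)\beta z}\big)>s .
\]
Thus $x_+\le Q_F(s)\le x_-$, which means that $|\rho(s)|\le(1+\eta)z$.
\end{proof}

In both remaining proofs we use the oracle sample fraction $\tau$ and the relative error $b$, defined by
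\begin{equation}\label{taub}
\tau=\Big(\frac{2\ell_n}{JM^2n}\Big)^{\frac1{2\beta+1}},\qquad b=M\tau^\beta=\frac{\psi_n(\theta)}{\alpha}.
\end{equation}
They satisfy
\begin{equation}\label{balance}
n\tau b^2J=2\ell_n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
All $o(\cdot)$ and $O(\cdot)$ terms below are deterministic, and uniform in $\theta\in\Theta$, in $F\in\cF(\theta)$ and in the indices concerned. On $\Theta$, the quantities $J$ and $M^{1/(2\beta+1)}$ are bounded above and away from zero. Consequently
\begin{equation}\label{orders}
\tau=O(1),\qquad \frac1{n\tau}=O\big(n^{-\frac{2\beta_1}{2\beta_1+1}}\big),\qquad b\asymp\sqrt{\frac{\ell_n}{n\tau}}=o(1).
\end{equation}

\medskip\noindent{\bf Step 1: An event of high probability.}
Let
\[
j^*=\lfloor m\log(n\tau)\rfloor-3,\qquad j^\circ=\min(j^*,j_{\max}),\qquad t_r=e^{(r-j^*)/m}.
\]
Then $k_r=(1+o(1))\,n\tau t_r$ for $r\in\cG$. By \eqref{orders}, $j^\circ-5m^2\ge j_{\min}$ for large $n$. Let $\Omega$ be the event on which \eqref{ev1} and \eqref{ev2} hold and, in addition,
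\begin{equation}\label{ev3}
\sum_{r\in\cG:\ |r-j^\circ|\le5m^2}\xi_r^2\le m^4 .
\end{equation}
By Markov's inequality, \eqref{ev3} fails with probability at most $11/m^2$. Together with Lemma~\ref{lem:dev}, this gives $\pp(\Omega)=1-o(1)$. The rest of the proof takes place on $\Omega$.

For $j_{\min}\le r\le j_{\max}+1$, the bound \eqref{ev1} implies
\begin{equation}\label{Ubound}
U_{(k_r)}\le\tau t_{r-2}\qquad\text{and}\qquad U_{(k_r)}\le e^{-m+2/m}=o(1).
\end{equation}
The second inequality allows us to apply Lemma~\ref{lem:quant}, and the first then gives
\begin{equation}\label{rhobound}
|\rho_r|\le(1+o(1))\,\frac b\beta\,t_{r-2}^\beta .
\end{equation}
If $r\le j^\circ-m^2$, then $t_r\le e^{-m}$, and therefore
\begin{equation}\label{smallbias}
|\Delta_r|=O\big(be^{-\beta_1m}\big)\qquad\text{for } j_{\min}\le r\le j^\circ-m^2 .
\end{equation}

\medskip\noindent{\bf Step 2: Proof that $\hat\jmath\ge j^\circ-m^2$.}
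For $r\le j^\circ-m^2$, the relations \eqref{musigma}, \eqref{orders} and \eqref{smallbias} give
\[
\frac{|\Delta_r|}{\sigma_r}=O\big(b\sqrt{m\,n\tau t_r}\big)=O\big(\sqrt{m\ell_n}\,e^{-m/2}\big).
\]
Hence, by \eqref{decomp} and \eqref{ev2}, for every $j\in\cG$ with $j\le j^\circ-m^2$,
\[
\Big(\sum_{r\in W_j}\frac{(\alpha D_r-\mu_r)^2}{\sigma_r^2}\Big)^{1/2}\le\Big(1+\frac1{2m}+O\big(m^{3/2}e^{-m/2}\big)\Big)\sqrt{2\ell_n}\le\lambda
\]
when $n$ is large. So $\alpha$ belongs to all these $I_j$, which proves the claim.

\medskip\noindent{\bf Step 3: The estimates below the oracle index.}
Let $j^\circ-5m^2\le r\le j^\circ-m^2$. Since $\tau=O(1)$, we have $e^{-j^\circ/m}=O(e^m/(n\tau))$. It follows that $1/k_r=O(e^{6m}/(n\tau))=O(e^{6m}b^2/\ell_n)$. By \eqref{decomp}, \eqref{musigma}, \eqref{ev3} and \eqref{smallbias},
\[
\Big|\frac\alpha{\hat\alpha(r)}-1\Big|=\frac{|\sigma_r\xi_r+\Delta_r|}{\mu_r}=O\Big(\frac{m^{5/2}e^{3m}}{\sqrt{\ell_n}}\,b+me^{-\beta_1m}\,b\Big)=o(b),
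\]
where the last step uses \eqref{m}. Thus
\begin{equation}\label{below}
|\hat\alpha(r)-\alpha|=o(\psi_n)\qquad\text{for } j^\circ-5m^2\le r\le j^\circ-m^2 .
\end{equation}

\medskip\noindent{\bf Step 4: The estimates above the oracle index.}
Suppose that $\hat\jmath\ge j^\circ+m^2$. Then $j^\circ<j_{\max}$, so $j^\circ=j^*$. Choose a point $a$ that belongs to $I_r$ for all $r\le\hat\jmath$. We first bound $|a-\alpha|$, using only that $a\in I_{j^*}$.

With sums over $r\in W_{j^*}$ and weights $w_r=\phi(t_r)\ge0$, put
\[
A=\sum w_r\mu_r,\qquad \Sigma^2=\sum w_r^2\sigma_r^2,\qquad N=\sum w_r\sigma_r\xi_r,\qquad B=\sum w_r\Delta_r .
\]
By the Cauchy--Schwarz inequality, $|\sum w_r(aD_r-\mu_r)|\le\lambda\Sigma$. By \eqref{decomp}, this says that $|(a/\alpha)(A+N+B)-A|\le\lambda\Sigma$. Hence
\begin{equation}\label{key}
\Big|\frac a\alpha-1\Big|\,|A+N+B|\le\lambda\Sigma+|N|+|B| .
\end{equation}

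We evaluate the terms in turn. From \eqref{musigma} and $t_r-t_{r-1}=(1+o(1))t_r/m$,
\[
A=(1+o(1))\sum K(t_r)(t_r-t_{r-1}),\qquad n\tau\Sigma^2=(1+o(1))\sum K(t_r)^2(t_r-t_{r-1}).
\]
These are Riemann sums over $[e^{-m},1]$ with mesh at most $1/m$. The functions $K$ and $K^2$ are unimodal and bounded by $4$, so their total variations are bounded uniformly in $\beta$. Therefore $A=\int_0^1K+o(1)$ and $n\tau\Sigma^2=J+o(1)$. Using \eqref{balance}, and then \eqref{ev3} with the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{noise}
\lambda\Sigma=(1+o(1))\,bJ,\qquad |N|\le m^2\Sigma=o(b).
\end{equation}

We claim that for both classes
\begin{equation}\label{bias}
|B|\le b\Big(\int_0^1K-J\Big)+o(b).
\end{equation}

Let first $\cF=\cS$, and let $r_0=j^*-m^2+1$ be the first index of the window. Since $w_{j^*}=\phi(1)=0$, summation by parts gives
\[
B=w_{r_0}\rho_{r_0}+\sum_{r=r_0+1}^{j^*}(w_r-w_{r-1})\rho_r .
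\]
The first term is $o(b)$, because $w_{r_0}\le2t_{r_0}=o(1)$ and $\rho_{r_0}=O(b)$. For the other terms we use \eqref{rhobound} together with
\[
t_{r-2}^\beta\,|w_r-w_{r-1}|\le\int_{t_{r-1}}^{t_r}t^\beta|\phi'(t)|\,dt .
\]
Summing over $r$ and applying Lemma~\ref{lem:ker}(iii) gives \eqref{bias}.

Now let $\cF=\cV$. By Definition~\ref{def:V} and \eqref{Ubound},
\[
|\Delta_r|\le MU_{(k_{r+1})}^\beta\log\frac{U_{(k_{r+1})}}{U_{(k_r)}}\le b\,t_{r-1}^\beta(\mu_r+\sigma_r\xi_r)=(1+o(1))\,b\,t_{r-1}^\beta\mu_r ,
\]
because $\sigma_r|\xi_r|/\mu_r=O(m^{5/2}/\sqrt{\log n})$ by \eqref{ev3}. Since $K$ is nonincreasing in this case,
\[
|B|\le(1+o(1))\,b\sum t_{r-1}^\beta K(t_r)(t_r-t_{r-1})\le(1+o(1))\,b\int_0^1t^\beta K(t)\,dt ,
\]
and \eqref{bias} again follows from Lemma~\ref{lem:ker}(iii).

By Lemma~\ref{lem:ker}, $\int_0^1K\ge J$ is bounded away from zero. Inserting \eqref{noise} and \eqref{bias} into \eqref{key} yields
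\[
\Big|\frac a\alpha-1\Big|\le\frac{b\int_0^1K+o(b)}{\int_0^1K+o(1)}=(1+o(1))\,b .
\]

Finally, let $j^*+m^2\le r\le\hat\jmath$, so that $t_r\ge e^m$. Since $a\in I_r$ and $r\in W_r$,
\[
\Big|\frac a{\hat\alpha(r)}-1\Big|=\frac{|aD_r-\mu_r|}{\mu_r}\le\frac{\lambda\sigma_r}{\mu_r}=O\Big(\sqrt{\frac{m\ell_n}{n\tau e^m}}\Big)=o(b).
\]
The last two displays show that
\begin{equation}\label{above}
|\hat\alpha(r)-\alpha|\le(1+o(1))\psi_n\qquad\text{for } j^\circ+m^2\le r\le\hat\jmath .
\end{equation}

\medskip\noindent{\bf Step 5: Taking the median.}
By Step 2, the indices $\hat\jmath$, $\hat\jmath-2m^2$ and $\hat\jmath-4m^2$ all lie in $[j^\circ-5m^2,\hat\jmath]$. At most one of them lies in the open interval $(j^\circ-m^2,j^\circ+m^2)$. So at least two of the three estimates satisfy \eqref{below} or \eqref{above}. The median of three numbers lies between any two of them. Hence $|\hat\alpha-\alpha|\le(1+o(1))\psi_n$ on $\Omega$, which proves the theorem.
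\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
We compare every $F_{n,\beta}$ with one Pareto distribution by a change of measure, as in strong converse proofs in information theory. All $o(\cdot)$ and $O(\cdot)$ terms are uniform in $\beta\in[\beta_1,\beta_2]$ and do not depend on the estimator.

\medskip\noindent{\bf Step 1: Construction of a family of distributions.}
Let $F_0$ be the Pareto distribution with tail $C_0x^{-\alpha_0}$. Let $M_0$, $\tau$ and $b=b(\beta)$ be the quantities \eqref{rho} and \eqref{taub} at the parameter $(\alpha_0,\beta,C_0,C')$. Both $\tau$ and $b$ tend to zero at a polynomial rate. Put
\[
\eta=\frac\epsilon2,\qquad \delta=(1-\eta)b,\qquad \bar\delta=\frac\delta{1-\delta},\qquad H(t)=\int_t^\infty\frac{K(x)}x\,dx .
\]
We define $F_{n,\beta}$ through its tail quantile function $Q$:
\begin{equation}\label{Qdef}
\alpha_0\log Q(s)=\log(C_0/s)+\bar\delta H(s/\tau),\qquad 0<s<1 .
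\end{equation}
The function $Q$ is continuously differentiable and strictly decreasing, and it equals $Q_{F_0}$ on $[\tau,1)$. Thus $F_{n,\beta}$ is continuous and has the same support as $F_0$. By Lemma~\ref{lem:exist} the construction is continuous in $\beta$, so the integrands below are measurable.

\medskip\noindent{\bf Step 2: Properties of these distributions.}
The function $H(t)+R(t)+\log t$ has derivative zero, and it equals $-1/\beta$ at $t=1$. Multiplying \eqref{Qdef} by $1-\delta$ therefore gives
\[
\alpha_{n,\beta}\log Q(s)=\log C_{n,\beta}-\log s-\delta R(s/\tau),
\]
where
\[
\alpha_{n,\beta}=(1-\delta)\alpha_0,\qquad \log C_{n,\beta}=(1-\delta)\log C_0+\delta(\log\tau-1/\beta).
\]
Since $\delta\log n\to0$, we have $(\alpha_{n,\beta},C_{n,\beta})\to(\alpha_0,C_0)$. Consequently
\begin{equation}\label{close}
M(\theta_{n,\beta})=(1+o(1))M_0,\qquad \psi_n(\theta_{n,\beta})=(1+o(1))\,\alpha_0b .
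\end{equation}
Relative to $\theta_{n,\beta}$, the function in \eqref{rho} is $\rho(s)=-\delta R(s/\tau)$. Note also that $\delta\tau^{-\beta}=(1-\eta)M_0$.

If $\cF=\cV$, Lemma~\ref{lem:ker}(ii) gives $\rho(0+)=0$ and $|s\rho'(s)|\le(1-\eta)M_0s^\beta$. By \eqref{close}, $F_{n,\beta}\in\cV(\theta_{n,\beta})$ for large $n$.

If $\cF=\cS$, the same lemma gives
\[
|\rho(s)|\le(1-\eta)\frac{M_0}\beta s^\beta,\qquad \sup_{0<s<1}|\rho(s)|\le\delta\Big(\frac1\beta+\log\frac1\tau\Big)=o(1).
\]
Every $x$ above the left endpoint equals $Q(s)$ for some $s\in(0,1)$. With $y=C_{n,\beta}x^{-\alpha_{n,\beta}}$ we have $1-F_{n,\beta}(x)=s=ye^{\rho(s)}$, and so
\[
|1-F_{n,\beta}(x)-y|=y\,|e^{\rho(s)}-1|\le(1+o(1))(1-\eta)\frac{M_0}\beta\,y^{1+\beta}.
\]
By \eqref{close}, this implies \eqref{modely} for large $n$. Hence $F_{n,\beta}\in\cS(\theta_{n,\beta})$.

\medskip\noindent{\bf Step 3: Control of the likelihood ratio.}
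At the point $\log Q(s)$, the density of $\log X$ equals $\alpha_0s/\{1+\bar\delta K(s/\tau)\}$ under $F_{n,\beta}$, and $\alpha_0se^{-\bar\delta H(s/\tau)}$ under $F_0$. Let $\Lambda_\beta$ be the log-likelihood ratio of $F_{n,\beta}$ to $F_0$ for the whole sample. Under $F_{n,\beta}$ it has the law of
\[
\sum_{i=1}^ng(U_i/\tau),\qquad g=\bar\delta H-\log(1+\bar\delta K),
\]
and $g$ vanishes on $[1,\infty)$. By Fubini's theorem, $\int_0^1H=\int_0^1K$. Using $x-\log(1+x)\le x^2/2$ for $x\ge0$, and then \eqref{balance}, we get
\[
\mathbb E\Lambda_\beta=n\tau\int_0^1\big\{\bar\delta K-\log(1+\bar\delta K)\big\}\le\frac{n\tau\bar\delta^2J}2=(1+o(1))(1-\eta)^2\ell_n .
\]
Since $0\le H(t)\le2\log(1/t)$ on $(0,1]$, we also have
\[
\operatorname{Var}\Lambda_\beta\le n\tau\bar\delta^2\int_0^1(H+K)^2=O(\ell_n).
\]
Chebyshev's inequality gives $\pp_{F_{n,\beta}}(\Lambda_\beta>(1-\eta)\ell_n)=O(1/\ell_n)$. Therefore every event $\mathcal A$ satisfies
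\begin{equation}\label{change}
\pp_{F_{n,\beta}}(\mathcal A)\le(\log n)^{1-\eta}\,\pp_{F_0}(\mathcal A)+O(1/\ell_n).
\end{equation}

\medskip\noindent{\bf Step 4: Conclusion.}
Let $\tilde\alpha$ be an estimator, and let
\[
\mathcal A_\beta=\big\{|\tilde\alpha-\alpha_{n,\beta}|\le(1-2\eta)\psi_n(\theta_{n,\beta})\big\}.
\]
We have $\alpha_0-\alpha_{n,\beta}=(1-\eta)\alpha_0b(\beta)$. By \eqref{close}, for large $n$ the event $\mathcal A_\beta$ implies
\[
\frac\eta2\,\alpha_0b(\beta)\le\alpha_0-\tilde\alpha\le2\alpha_0b(\beta).
\]
So if $\mathcal A_\beta$ and $\mathcal A_{\beta'}$ both occur, then $|\log b(\beta)-\log b(\beta')|\le\log(4/\eta)$. On the other hand,
\[
\log b(\beta)=-\frac\beta{2\beta+1}\log\frac n{\ell_n}+O(1),
\]
and the derivative of $\beta/(2\beta+1)$ is at least $(2\beta_2+1)^{-2}$. It follows that $|\beta-\beta'|=O(1/\log n)$.

Thus, for every sample, the set of $\beta$ for which $\mathcal A_\beta$ occurs has Lebesgue measure $O(1/\log n)$. By Fubini's theorem, $\int_{\beta_1}^{\beta_2}\pp_{F_0}(\mathcal A_\beta)\,d\beta=O(1/\log n)$. Integrating \eqref{change} now gives
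\[
\int_{\beta_1}^{\beta_2}\pp_{F_{n,\beta}}(\mathcal A_\beta)\,d\beta=O\big((\log n)^{-\eta}\big)+O(1/\ell_n)=O(1/\ell_n).\qedhere
\]
\end{proof}

\section{Appendix}

For completeness we include the standard inequality used in the proof of Lemma~\ref{lem:dev}; see Section 2.4 of Boucheron, Lugosi and Massart (2013).

\begin{lem}[Bernstein inequality for exponential variables]\label{lem:bern}
Let $E_1,\dots,E_d$ be independent standard exponentials, and let $Z=\sum_ic_i(E_i-1)$ with $\sum_ic_i^2=1$ and $\max_i|c_i|\le\kappa$. Then $\pp(Z>\sqrt{2x}+\kappa x)\le e^{-x}$ for all $x>0$.
\end{lem}

\begin{proof}
For $|y|<1$ we have $\log\mathbb Ee^{y(E_1-1)}=-y-\log(1-y)\le y^2/\{2(1-|y|)\}$. Hence $\log\mathbb Ee^{tZ}\le t^2/\{2(1-\kappa t)\}$ for $0<t<1/\kappa$. Apply Markov's inequality to $e^{tZ}$ with $t=\sqrt{2x}/(1+\kappa\sqrt{2x})$.
\end{proof}

\section*{References}
\begin{description}
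\setlength{\itemsep}{0pt}
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press.
\item Boucheron, S. and Thomas, M. (2015). Tail index estimation, concentration and adaptivity. \emph{Electron. J. Stat.} \textbf{9}, 2751--2792.
\item Carpentier, A. and Kim, A. K. H. (2014). Adaptive confidence intervals for the tail coefficient in a wide second order class of Pareto models. \emph{Electron. J. Stat.} \textbf{8}, 2066--2110.
\item Carpentier, A. and Kim, A. K. H. (2015). Adaptive and minimax optimal estimation of the tail coefficient. \emph{Statist. Sinica} \textbf{25}, 1133--1144. arXiv:1309.2585.
\item Cs\"org\H{o}, S., Deheuvels, P. and Mason, D. (1985). Kernel estimates of the tail index of a distribution. \emph{Ann. Statist.} \textbf{13}, 1050--1077.
\item Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} \textbf{22}, 238--270.
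\item Drees, H. (2001). Minimax risk bounds in extreme value theory. \emph{Ann. Statist.} \textbf{29}, 266--294.
\item Drees, H. and Kaufmann, E. (1998). Selecting the optimal sample fraction in univariate extreme value estimation. \emph{Stochastic Process. Appl.} \textbf{75}, 149--172.
\item Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. \emph{Math. Methods Statist.} \textbf{6}, 135--170.
\item G\"osgens, M., van Parys, B. P. G. and Zwart, B. (2026). Large and moderate deviations for conservative tail-index estimation. arXiv:2609.31127.
\item Grama, I. and Spokoiny, V. (2008). Statistics of extremes by oracle estimation. \emph{Ann. Statist.} \textbf{36}, 1619--1648.
\item Hall, P. (1982). On some simple estimates of an exponent of regular variation. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{44}, 37--42.
\item Hall, P. and Welsh, A. H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Ann. Statist.} \textbf{12}, 1079--1084.
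\item Hall, P. and Welsh, A. H. (1985). Adaptive estimates of parameters of regular variation. \emph{Ann. Statist.} \textbf{13}, 331--341.
\item Hill, B. M. (1975). A simple general approach to inference about the tail of a distribution. \emph{Ann. Statist.} \textbf{3}, 1163--1174.
\item Lederer, J., Sabourin, A. and Taheri, M. (2025). Adaptive tail index estimation: minimal assumptions and non-asymptotic guarantees. arXiv:2505.22371.
\item Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} \textbf{35}, 454--466.
\item Lepski, O. V. and Spokoiny, V. G. (1997). Optimal pointwise adaptive methods in nonparametric estimation. \emph{Ann. Statist.} \textbf{25}, 2512--2546.
\item Novak, S. Y. (2014). Lower bounds to the accuracy of inference on heavy tails. \emph{Bernoulli} \textbf{20}, 979--989.
\item R\'enyi, A. (1953). On the theory of order statistics. \emph{Acta Math. Acad. Sci. Hungar.} \textbf{4}, 191--231.
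\item Spokoiny, V. G. (1996). Adaptive hypothesis testing using wavelets. \emph{Ann. Statist.} \textbf{24}, 2477--2498.
\item Tsybakov, A. B. (1998). Pointwise and sup-norm sharp adaptive estimation of functions on the Sobolev classes. \emph{Ann. Statist.} \textbf{26}, 2420--2469.
\item Zhou, Z. (2026). Selection-valid inference for the tail index under second-order bias without estimating the second-order parameter. arXiv:2612.08077.
\end{description}

\end{document}
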